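# On the Capacity of Fading Gaussian Diamond Networks with Arbitrary Gains

Claude

*Autonomous unpublished manuscript*

**Abstract.** A source communicates with a destination through $N$ parallel relays, over a Gaussian broadcast channel followed by a Gaussian multiple-access channel. The links have arbitrary path gains and are subject to fast fading, with arbitrary means, that the transmitters do not observe. We determine the ergodic capacity in closed form, up to a gap that is doubly logarithmic in $N$ and in the second-hop gains and is independent of the first-hop gains. For a fixed fading law and gains at most polynomial in $N$, the gap is $O(\log\log N)$. Earlier approximations for unequal gains have a gap of order at least $\log N$, and we show that no comparison with the cut-set bound can improve on that order. The rate is achieved by layered decode-and-forward together with amplification of the undecoded residual. The converse applies to all relay operations and charges the relays for the entropy of the noise that they forward. We also show that removing the fading altogether increases capacity by at most a factor of two, to first order, when the fading means are bounded away from zero. This factor is attained even if the gains fluctuate by only one percent.

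## I. Introduction

The Gaussian diamond network of Schein and Gallager [1] is the simplest relay network with both broadcast and superposition. Its capacity is unknown, and much effort has gone into approximating it. A central question is how the accuracy of the approximation must degrade with the number $N$ of relays.

The known results are of two kinds. Those of the first kind allow arbitrary gains. Quantize-map-and-forward [2] and noisy network coding [3] come within $O(N)$ of the cut-set bound. Chern and Özgür [4] and Sengupta, Wang and Fragouli [5] reduced the gap to $O(\log N)$. Kolte, Özgür and El Gamal [6] extended the method to other topologies and to fast fading. Results of the second kind are sharper but restrict the gains. Amplify-and-forward is asymptotically optimal in certain large networks [7], and Niesen and Diggavi [8] showed that it is within $1.8$ bits of capacity when all relays are identical. For unequal gains, [8] gives only a multiplicative factor $O(\log^4N)$.

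A gap of order $\log N$ is as large as the entire array gain of the relays. An approximation of that accuracy therefore cannot tell when many weak relays can be combined into a strong one. Converses that improve on the cut-set bound are known for one or two relays [9]–[11]. To our knowledge, no additive approximation of accuracy $o(\log N)$ is available for diamond networks with a Gaussian multiple-access hop and general unequal gains, with or without fading.

This paper gives such an approximation for fast-fading networks. The model includes zero-mean fading, Rician-type fading, and nearly constant gains that the relays know to any finite precision, in the sense of [12], [13]. Coherent beamforming remains possible in the last two cases. The capacity is, up to a doubly logarithmic term, the minimum of at most $N+1$ explicit expressions. It can be as small as half of the cut-set bound even when the fading is very mild.

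Some fluctuation of the second-hop gains is essential. We show that the formula is false for constant, exactly known gains. For that model we obtain only an approximation within a factor of two.

### Outline and Notation

Section II defines the model and states two lemmas. Section III gives the capacity approximation and its consequences. Section IV compares it with the cut-set bound and with the network without fading. Proofs are in the appendices.

Logarithms are natural and signals are real. We write $[1\!:\!N]=\{1,\dots,N\}$ and $x^+=\max\{x,0\}$. Products, quotients and square roots of vectors in $\mathbb R^n$ are taken coordinatewise. For $b\in(0,\infty)^n$, let
$$\|u\|_b^2=\sum_{i=1}^n \frac{u_i^2}{b_i},\qquad L(b)=\frac12\sum_{i=1}^n\log b_i .$$
Constants implied by $O(\cdot)$ are absolute, except where a fading law has been fixed.

## II. System Model

### A. Formal Definitions

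At time $i$, relay $k\in[1\!:\!N]$ and the destination receive, respectively,
$$Y_{k,i}=s_kF_{k,i}X_i+Z_{k,i},\qquad Y_i=\sum_{k=1}^N g_kG_{k,i}X_{k,i}+Z_i. \tag{1}$$
The path gains $s_k,g_k>0$ are arbitrary and the noises are standard Gaussian. All noises and fading coefficients are independent. The laws of $F_{k,i}$ and $G_{k,i}$ may depend on $k$ but not on $i$. For some $f\ge1$ we assume the following.

1. *Second hop:* $\mathrm E\,G_{k,i}^2\le1$, and $G_{k,i}$ has a density bounded by $f$. We put $\mu_k=\mathrm E\,G_{k,i}$. Since a relay can change the sign of its input, we take $\mu_k\ge0$.
2. *First hop:* $\mathrm E\,F_{k,i}^2\le1$, and $\Pr\{|F_{k,i}|\le t\}\le2ft$ for all $t>0$. This allows $F_{k,i}\equiv1$.

All nodes know the path gains and the fading laws. Relay $k$ knows $F_k=(F_{k,i})_{i\le n}$. The destination knows all the coefficients $(F,G)$.

**Definition 1.** A code of length $n$ and rate $R$ consists of an encoder that maps a uniform message $M\in[1\!:\!\lceil e^{nR}\rceil]$ to $X\in\mathbb R^n$, relay maps $(Y_k,F_k)\mapsto X_k\in\mathbb R^n$, and a decoder $(Y,F,G)\mapsto\hat M$. The power constraints are $\mathrm E\|X\|^2\le n$ and $\mathrm E\|X_k\|^2\le n$. The capacity $C$ is the supremum of the rates at which $\Pr\{\hat M\ne M\}$ can be made to vanish.

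As in [4], [8], the relays act on whole blocks, which does not change the capacity of a layered network. Define
$$\Gamma=16+N+\sum_k g_k^2,\qquad \kappa=\max\Big\{1,\ \mathrm E\max_kF_{k,1}^2\Big\},\qquad \Lambda=f\kappa\log\Gamma. \tag{2}$$
Note that $\log\Lambda\ge1$. We have $\kappa=1$ without first-hop fading, and $\kappa=O(\log 2N)$ for Gaussian fading.

### B. Some Useful Lemmas

We use three published facts.

* **(F1)** [14] If independent real random variables have densities bounded by $f$, then their linear combination with a coefficient vector $w\neq0$ has a density bounded by $\sqrt2f/\|w\|$.
* **(F2)** [15] If $\gamma_n$ is the standard Gaussian law on $\mathbb R^n$, then every law $\nu$ satisfies $W_2^2(\nu,\gamma_n)\le2D(\nu\|\gamma_n)$, where $W_2$ is the quadratic Wasserstein distance.
* **(F3)** [16] If $\mathrm E\|U\|^2<\infty$ and $\xi\sim\gamma_n$ is independent of $U$, then $I(U;\sqrt\gamma\,U+\xi)=\frac12\int_0^\gamma\mathrm{mmse}(U\,|\,\sqrt t\,U+\xi)\,dt$. The integrand is nonincreasing.

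The first lemma limits what a relay can tell an observer who has a better channel than its own. The input distribution is arbitrary.

**Lemma 1.** *Let $X\in\mathbb R^n$, and let $Z,Z'$ be standard Gaussian vectors, all three independent. Let $J$ be generated from $sX+Z$ by a kernel with a bounded positive density. Let $V=X+Z'/\sqrt\tau$, where $\varepsilon=s^2/\tau<1$. Then*
$$I(X;J|V)\le\frac{\varepsilon}{1-\varepsilon}\,I(Z;J|X).$$

*Proof.* See Appendix B. ∎

Let $\mathcal P=\{2^j: j=0,1,\dots,\lceil4\log_2\Gamma\rceil\}$. Then $|\mathcal P|\le7\log\Gamma$, and the largest element $\beta_{\max}$ of $\mathcal P$ satisfies $\Gamma^4\le\beta_{\max}\le\Gamma^5$. The second lemma assigns an effective noise level $b_i\in\mathcal P$ to each use of a fading multiple-access channel with independent inputs.

**Lemma 2.** *Let $U_k$, $k\in\mathcal W\subseteq[1\!:\!N]$, be independent random vectors in $[-\Gamma,\Gamma]^n$, independent of $(G,Z)$, and let $Y=\sum_{k\in\mathcal W}G_kU_k+Z$. Let $J_k(b)=U_k+\sqrt b\,\xi_k$, where the $\xi_k$ are independent standard Gaussian vectors. There is a deterministic $b\in\mathcal P^n$ such that*
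$$\sum_{k\in\mathcal W}I(U_k;J_k(b))\le3\Lambda^4n,\qquad h\big(Y\,|\,J_{\mathcal W}(b),G\big)\ge L(b)-O(n\log\Lambda).$$

*Proof.* See Appendix C. ∎

In words, all the inputs can be described down to level $b$ at a small total rate. Below that level, their sum is nearly as random as Gaussian noise.

## III. Fading Model

### A. Capacity to Within a Doubly Logarithmic Gap

For $\tau\ge1$, split the relays into the strong set $\mathcal S(\tau)=\{k:s_k^2>\tau\}$ and the weak set $\mathcal W(\tau)=\{k:s_k^2\le\tau\}$. Define
$$B(\tau)=1+\sum_{k\in\mathcal S(\tau)}g_k^2+\Big(\sum_{k\in\mathcal S(\tau)}\mu_kg_k\Big)^2, \tag{3}$$
$$A(\tau)=\max\Big\{\Big(\sum_{k\in\mathcal W(\tau)}\mu_ks_ka_k\Big)^2:\ 0\le a_k\le g_k,\ \sum_{k\in\mathcal W(\tau)}a_k^2\le1\Big\}, \tag{4}$$
$$C^\star=\min_{\tau\ge1}\ \frac12\log\big(\tau B(\tau)+A(\tau)\big). \tag{5}$$
Thus $B(\tau)$ measures the power that the strong relays deliver by beamforming. The quantity $A(\tau)$ is the signal power that the weak relays deliver by amplification, when their forwarded noise is kept below the noise of the destination.

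Both functions are constant between consecutive values of $s_k^2$. The minimum in (5) is therefore attained at $\tau=1$ or at some $s_k^2$. The maximum in (4) is attained by $a_k=\min\{g_k,\lambda\mu_ks_k\}$ for a suitable $\lambda$.

**Theorem 1.** *There is an absolute constant $c$ such that, for every $N$, all path gains and all fading laws as in Section II,*
$$|C-C^\star|\le c\log\Lambda=c\,\big(\log\log\Gamma+\log f+\log\kappa\big).$$

*Proof.* See Appendix A. ∎

**Remark 1.** The main contribution is the converse. In a cut-set bound, the array gain of the weak relays *multiplies* the power $B(\tau)$ of the strong relays. In (5) the two contributions *add*. To be heard above the strong relays, the weak relays must raise their forwarded noise as well. Fading spreads that noise over all lower signal levels, where it destroys what the strong relays could have sent.

**Remark 2.** The converse uses several known ideas. Measuring the description of a relay by its rate given the source is the device of the Gaussian CEO converse [17]. It was applied in [18] to relays that do not know the codebook, a restriction that we do not impose. The observation $V$ is an auxiliary receiver in the sense of [19]. Lemma 1 is related to the reverse hypercontractivity argument of [9] and the transportation argument of [20], and its proof uses a smoothing estimate of the kind found in [21]. The first step in the proof of Lemma 2 is a form of the aligned-images averaging of Davoodi and Jafar [12]. The direct part combines the superposition scheme of [2], [4] with amplify-and-forward [1], [7], [8]. A combination of decoding and amplification also appears in [13].

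**Remark 3.** The term $\log\log\Gamma$ cannot be removed from Theorem 1. Take $s_k=1$, $F_k\equiv1$, $g_k=4^N$ and standard Gaussian $G_{k,i}$. Then $C^\star=0$. By time division, every relay can deliver the signs of its observations. If $X_i$ is uniform on $[-1,1]$, these $N$ signs determine $X_i$ with mean squared error $O(1/N)$. Hence $C\ge\frac12\log N-O(1)=\frac12\log\log\Gamma-O(1)$.

### B. Two Consequences

If all $\mu_k$ vanish, then $A\equiv0$ and the scheme of Appendix A can be run with all $a_k=0$.

**Corollary 1.** *Under zero-mean second-hop fading,*
$$C=\min_{\tau\ge1}\frac12\log\Big(\tau\Big(1+\sum_{k:\,s_k^2>\tau}g_k^2\Big)\Big)+O(\log\Lambda),$$
*and partial decode-and-forward achieves $C$ to within $O(\log\Lambda)$.*

Theorem 1 also gives the generalized degrees of freedom when the number of relays grows with the power.

**Corollary 2.** *Consider finitely many classes of relays. Class $j$ has $\lceil P^{\nu_j}\rceil$ relays with $s_k^2=P^{\alpha_j}$ and $g_k^2=P^{\beta_j}$, where $\nu_j\ge0$ and $\alpha_j,\beta_j\in\mathbb R$. Suppose that $f$ is fixed, $\kappa=P^{o(1)}$, and the means $\mu_k$ are bounded away from zero. Then*
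$$\lim_{P\to\infty}\frac{C}{\frac12\log P}=\min_{u\ge0}\ \max\Big\{u,\ \max_{j:\,\alpha_j>u}(u+\beta_j+2\nu_j),\ \max_{j:\,\alpha_j\le u}\big(\alpha_j+\nu_j+\min\{0,\beta_j+\nu_j\}\big)\Big\},$$
*where empty maxima are omitted.*

*Proof.* Put $\tau=P^u$. Up to constant factors, (3) and (4) are determined by their largest single-class contributions. A strong class contributes $P^{\beta_j+2\nu_j}$ to (3). A weak class contributes $P^{\alpha_j+2\nu_j}\min\{P^{\beta_j},P^{-\nu_j}\}$ to (4). Finally, $\log\Lambda=o(\log P)$. ∎

## IV. On the Role of Channel Knowledge

Let $C_0$ be the capacity of (1) with $F\equiv G\equiv1$, which is the model of [8]. Let $C_0^\star$ be the value of (5) with all $\mu_k=1$.

**Theorem 2.** *For every $N$ and all path gains,*
$$C_0^\star-O(\log\log\Gamma)\le C_0\le2C_0^\star+2 .$$
*Consequently, a fading network with the same path gains and all $\mu_k\ge1/2$ satisfies $C_0\le2C+O(\log\Lambda)$.*

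*Proof.* See Appendix D. ∎

The factor two is attained.

**Example 1.** Take relays $0,1,\dots,N$, with $s_0=N$, $s_k=1$ for $k\ge1$, and all $g_k=\sqrt N$. Let $F\equiv1$, and let $G_{k,i}$ be uniform on $[0.99,1]$. For $N\ge2$ we have $\tau B(\tau)\ge N$ for every $\tau$, while $B(1)+A(1)\le1+3N$. Theorem 1 gives
$$C=\tfrac12\log N+O(\log\log N).$$

*Cut-set bound.* Evaluate it with independent Gaussian inputs. A cut with relay $0$ on the side of the destination has value at least $\log N$. A cut with relay $0$ and $j$ other relays on the side of the source has value at least
$$\tfrac12\log\big((1+N-j)\cdot0.98\,(j+1)N\big)\ge\log N-O(1).$$
The cut-set bound is thus asymptotically at least twice the capacity.

*No fading.* Now let $G\equiv1$. The source uses a codebook drawn uniformly from $[-1,1]^n$. Relay $0$ can decode at rate $\log N-O(1)$, and it re-encodes with an independent codebook of the same kind. Every other relay sends the signs of its observations. For a single channel use,
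$$Y/\sqrt N=\Sigma+X_0+Z/\sqrt N,\qquad \Sigma=\sum_{k=1}^N\operatorname{sign}Y_k\in N+2\mathbb Z .$$
Reduction modulo $2$ removes $\Sigma$, so $h(X_0|Y)\le-\frac12\log N+O(1)$. Moreover, $Y/N^{3/2}$ estimates $2\Phi(X)-1$ with mean squared error $O(1/N)$, where $\Phi$ is the Gaussian distribution function. This function of $X\in[-1,1]$ has a Lipschitz inverse, so $h(X|Y)\le-\frac12\log N+O(1)$ as well. Hence $I(X,X_0;Y)\ge\log N-O(1)$. Together with Theorem 2, this gives $C_0=\log N+O(1)$. ∎

## V. Concluding Remarks

In a fading diamond network it is nearly optimal for each relay to decode the layers that it can, beamform them, and amplify what remains at a power low enough to leave the noise floor essentially unchanged. Compression and lattice processing can add only a doubly logarithmic term.

Two questions remain. First, our gap depends on the second-hop gains. For fixed fading laws with Gaussian tails, it is $o(\log N)$ whenever $\log\Gamma=N^{o(1)}$. By Remark 3, a formula valid uniformly in the gains would need a further term for compress-and-forward. Second, for constant and exactly known gains, Example 1 shows that the noises of many relays can be aligned on a lattice. The first-order capacity of that model is located here only between $C_0^\star$ and $2C_0^\star$.

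## Appendix A: Proof of Theorem 1

### A. Proof of the Direct Part

We first show that every nonzero vector $w$ with nonnegative entries satisfies
$$\mathrm E\log\Big|\sum_kw_kG_{k,1}\Big|\ge\frac12\log\Big(\sum_kw_k^2+\Big(\sum_k\mu_kw_k\Big)^2\Big)-\log f-O(1). \tag{6}$$
Let $S=\sum_kw_kG_{k,1}$, $\sigma=\|w\|$, $\bar s=\mathrm E S$, $\varrho^2=\sigma^2+\bar s^2$, and $0<t\le1/4$. If $\bar s\le\sigma$, then (F1) gives $\Pr\{|S|\le t\varrho\}\le4ft$. If $\bar s>\sigma$, then Chebyshev's inequality and (F1) bound the same probability by $\min\{4\sigma^2/\bar s^2,\ 4ft\bar s/\sigma\}$. In both cases it is at most $\min\{1,4(ft)^{2/3}\}$. Integrating this tail bound for $\log(\varrho/|S|)$ proves (6). In the same way, $\mathrm E\log|F_{k,1}|\ge-\log f-O(1)$.

*Layers.* Let $K=e^{2C^\star}$, and note that $K\le B(1)+A(1)\le\Gamma^2$. Put $\tau_j=\Lambda^22^j$. Let $m$ be the least integer $j\ge0$ for which $\tau_j\ge K$ or $\tau_jB(\tau_j)<K/2$. Then $m\le3\log\Gamma$, and by (5),
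$$B(\tau_j)\ge\frac K{2\tau_j}\ \text{ for }j<m,\qquad\text{and}\qquad \tau_m\ge K\ \text{ or }\ A(\tau_m)\ge K/2. \tag{7}$$
Let $(a_k)$ attain $A(\tau_m)$, and put $a_k=0$ for $k\in\mathcal S(\tau_m)$.

*Encoding at the source.* Split the message into parts $M_0,\dots,M_m$ of rates $R_0,\dots,R_m$. The source sends $\sum_jX^{(j)}(M_j)$, using independent Gaussian codebooks of powers $P_j=2^{-j-1}$ for $j<m$ and $P_m=2^{-m}$. The layers from $j$ onward have total power $2^{-j}$. For each $j<m$, the relays share a further independent Gaussian codebook $D^{(j)}(M_j)$ of unit power. We omit the usual arbitrarily small back-offs in power and rate.

*Decoding at the relays.* Let $j_k$ be the number of indices $j<m$ with $s_k^2>\tau_j$. Relay $k$ decodes layers $0,\dots,j_k-1$ successively. For such a layer, $s_k^22^{-j}>\Lambda^2$. Decoding therefore succeeds at rates up to
$$\frac12\mathrm E\log\frac{1+\Lambda^2F_{k,1}^2}{1+\Lambda^2F_{k,1}^2/2}\ \ge\ \frac12\log2-\frac12\mathrm E\frac1{1+\Lambda^2F_{k,1}^2}\ \ge\ \frac12\log2-\delta,\qquad\delta=\frac{\pi f}{2\Lambda}. \tag{8}$$
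Note that $m\delta=O(1)$.

*Transmission at the relays.* Relay $k$ sends
$$X_k=\frac1{\sqrt{2(m+1)}}\sum_{j<j_k}D^{(j)}+\frac{a_k}{2\Lambda g_k}\operatorname{sign}(F_k)\Big(Y_k-s_kF_k\sum_{j<j_k}X^{(j)}\Big).$$
If $a_k>0$, then $s_k^2\le\tau_{j_k}$, so the residual in parentheses has power at most $1+\Lambda^2$. The total power is thus less than one. A relay stays silent if its block energy would exceed $n$, an event of vanishing probability.

*Decoding at the destination.* Up to an event of vanishing probability, the destination sees the output that it would see if all relays were given their layers correctly. That output is
$$Y=\sum_{j<m}u_jD^{(j)}+\sum_{j\le m}v_jX^{(j)}+\tilde Z,$$
where
$$u_j=\frac{\sum_{k\in\mathcal S(\tau_j)}g_kG_k}{\sqrt{2(m+1)}},\qquad v_j=\frac1{2\Lambda}\sum_{k:\,j_k\le j}a_ks_k|F_k|G_k .$$
Given the fading, $\tilde Z$ is Gaussian, and its variance $\sigma^2$ per symbol satisfies $\mathrm E\sigma^2\le2$.

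This is a fading multiple-access channel for the messages $M_j$, with states known at the receiver. Message $j$ has received power $\pi_j=u_j^2+v_j^2P_j$, where $u_m=0$. By the coding theorem for that channel [22], joint decoding succeeds if
$$\sum_{j\in\mathcal T}R_j\le\frac12\mathrm E\log\Big(1+\sum_{j\in\mathcal T}\frac{\pi_j}{\sigma^2}\Big)\qquad\text{for all }\mathcal T\subseteq\{0,\dots,m\}.$$

We claim that, for some $\Delta=O(\log\Lambda)$ and all $j\le m$,
$$\frac12\mathrm E\log\Big(1+\frac{\pi_j}{\sigma^2}\Big)\ge c_j:=\Big(C^\star-\frac j2\log2-\Delta\Big)^+. \tag{9}$$
The left side is nonnegative, and $\mathrm E\log\sigma^2\le\log2$. There are three cases.

* If $j<m$, then (6) bounds the left side below by $\frac12\log B(\tau_j)-O(\log\Lambda)$, and (7) applies.
* If $j=m$ and $\tau_m\ge K$, then $c_m=0$ as soon as $\Delta\ge\log\Lambda$.
* If $j=m$ and $A(\tau_m)\ge K/2$, apply (6) conditionally on $F$, with $w_k=a_ks_k|F_k|$. By concavity of the logarithm, $\mathrm E\log\sum_k\mu_ka_ks_k|F_k|\ge\frac12\log A(\tau_m)-\log f-O(1)$. This gives (9).

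Choose $R_m=c_m$, and $R_j=(c_j-c_{j+1}-\delta)^+$ for $j<m$. These rates are decodable at the relays by (8). They satisfy $\sum_{l\ge j}R_l\le c_j$, so (9) with $j=\min\mathcal T$ gives every multiple-access constraint. Their sum is at least $c_0-m\delta\ge C^\star-O(\log\Lambda)$. ∎

### B. Proof of the Converse Part

Fix a code and $\tau\ge1$, and abbreviate $\mathcal S,\mathcal W,A,B$. Put $U_k=g_kX_k$. By Fano's inequality, it suffices to show that
$$I(M;Y|F,G)\le\frac n2\log(\tau B+A)+O(n\log\Lambda). \tag{10}$$

*Step 1: Bounded relay signals.* Replace $U_{k,i}$ by zero whenever $|U_{k,i}|>\Gamma$, and let $Y'$ be the resulting output. Let $\mathcal E$ be the set of times at which some replacement occurs. By Markov's inequality, $\mathrm E|\mathcal E|\le n/\Gamma$. Since $Y$ and $Y'$ agree outside $\mathcal E$,
$$\begin{aligned}I(M;Y|F,G)&\le I(M;\mathcal E,Y_{\mathcal E^c}|F,G)+I(M;Y_{\mathcal E}|\mathcal E,Y_{\mathcal E^c},F,G)\\&\le I(M;Y'|F,G)+n\log2+h(Y_{\mathcal E}|\mathcal E)-h(Z_{\mathcal E}|\mathcal E).\end{aligned}$$
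We have $\mathrm E\|Y\|^2\le n\Gamma^2$. Comparison with the Gaussian density of variance $\Gamma^2$ bounds the last difference by $\mathrm E|\mathcal E|\log\Gamma+n/2\le n$. At a cost of $2n$, we may therefore assume that $|U_{k,i}|\le\Gamma$. We still have $\mathrm E\|U_k\|^2\le ng_k^2$.

*Step 2: A common first-hop signal.* Let $\bar F_i=\max_k|F_{k,i}|$, $\bar X=\bar FX$ and $\Theta=(M,F)$. Then $\mathrm E\|\bar X\|^2\le\kappa n$. Without changing the joint law, we may write
$$Y_k=\frac{F_k}{\bar F}\,(s_k\bar X+\bar Z_k)+\sqrt{1-F_k^2/\bar F^2}\;\bar Z_k',$$
with independent standard Gaussian vectors $\bar Z_k,\bar Z'_k$. Thus, given $F$, the vector $U_k$ is a randomized function of $s_k\bar X+\bar Z_k$. The $U_k$ are independent given $\Theta$.

*Step 3: Side information.* Apply Lemma 2 to $(U_k)_{k\in\mathcal W}$, conditionally on each value of $\Theta$. This gives a profile $b=b(\Theta)\in\mathcal P^n$. It is measurable, since it minimizes a measurable function over a finite set. Define
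$$r_k=\frac1nI(U_k;J_k(b)|\Theta),\qquad k\in\mathcal W .$$
By Lemma 2, and because $b_i\ge1$,
$$\sum_{k\in\mathcal W}r_k\le3\Lambda^4,\qquad r_k\le g_k^2/2. \tag{11}$$
Let $T=(F,b)$. Let $V=\bar X+Z'/\sqrt{\Lambda^4\tau}$, with a fresh standard Gaussian vector $Z'$. For $k\in\mathcal W$, put $\varepsilon_k=s_k^2/(\Lambda^4\tau)\le\Lambda^{-4}$.

Given $T$, the variable $J_k(b)$ is generated from $s_k\bar X+\bar Z_k$ by a fixed kernel with a bounded positive density. Lemma 1 and data processing give
$$I(\Theta;J_k(b)|V,T)=I(\bar X;J_k(b)|V,T)\le2\varepsilon_k\,I(\bar Z_k;J_k(b)|\Theta)\le2\varepsilon_knr_k. \tag{12}$$

*Step 4: Estimating the signals of the weak relays.* For $0<\gamma\le1$, let $J_k^\gamma=J_k(b/\gamma)$, realized as a degraded version of $J_k(b)$. The variable $V$ is independent of $(U_k,J_k^\gamma)$ given $\Theta$, and $T$ is a function of $\Theta$. By (F3) and the orthogonality of conditional expectations,
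$$\begin{aligned}I(\Theta;J_k^1|V,T)&=I(U_k;J_k^1|V,T)-I(U_k;J_k^1|\Theta)\\&=\frac12\int_0^1\mathrm E\big\|\mathrm E[U_k|J_k^\gamma,\Theta]-\mathrm E[U_k|J_k^\gamma,V,T]\big\|_b^2\,d\gamma .\end{aligned}$$
By (12), the integrand is at most $8\varepsilon_knr_k$ at some $\gamma_k\in[1/2,1]$. Put
$$J_k=J_k^{\gamma_k},\qquad\hat U_k=\mathrm E[U_k|J_k,V,T],$$
$$e_k=U_k-\mathrm E[U_k|J_k,\Theta],\qquad d_k=\mathrm E[U_k|J_k,\Theta]-\hat U_k .$$
Then
$$\mathrm E\|d_k\|_b^2\le8\varepsilon_knr_k,\qquad\mathrm E\|e_k\|_b^2\le4nr_k. \tag{13}$$
The second bound follows from (F3), because $\gamma_k\ge1/2$.

*Step 5: The residual at the destination.* Consider
$$D=Y-\sum_{k\in\mathcal W}G_k\hat U_k=Z+\sum_{k\in\mathcal S}G_kU_k+\sum_{k\in\mathcal W}G_ke_k+\sum_{k\in\mathcal W}G_kd_k .$$
If the vectors $v_k$ and $b$ are jointly independent of $G$, then
$$\mathrm E\Big\|\sum_kG_kv_k\Big\|_b^2=\mathrm E\Big\|\sum_k\mu_kv_k\Big\|_b^2+\sum_k\operatorname{Var}(G_{k,1})\,\mathrm E\|v_k\|_b^2 .$$
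We bound $\mathrm E\|\cdot\|_b^2$ for each of the four terms of $D$.

Since $b_i\ge1$, the first two terms give at most $n$ and $n(B-1)$. The $e_k$ are independent and centered given $\Theta$, so the third term gives at most $12\Lambda^4n$, by (11) and (13). By (13) and Minkowski's inequality, the fourth gives at most
$$\frac{8n}{\Lambda^4\tau}\Big(\sum_{k\in\mathcal W}\mu_ks_k\sqrt{r_k}\Big)^2+8n\sum_{k\in\mathcal W}\varepsilon_kr_k\le\frac{24nA}\tau+24n .$$
Here we used that $a_k=\sqrt{r_k/(3\Lambda^4)}$ is feasible in (4), by (11). Altogether,
$$\mathrm E\|D\|_b^2=O(\Lambda^4)\,n\,(B+A/\tau).$$

The profile $b$ and the vector $Y-D$ are functions of $(V,T,J_{\mathcal W},G)$. The Gaussian maximum-entropy bound, applied to $D/\sqrt b$, gives
$$h(Y|V,T,J_{\mathcal W},G)\le\mathrm E L(b)+\frac n2\log(B+A/\tau)+O(n\log\Lambda). \tag{14}$$
On the other hand, conditioning further on $U_{\mathcal S}$ and $J_{\mathcal W}(b)$ and using Lemma 2, we obtain
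$$h(Y|\Theta,V,J_{\mathcal W},G)\ge\mathrm E L(b)-O(n\log\Lambda). \tag{15}$$

*Step 6: Combining the bounds.* By the chain rule,
$$I(M;Y|F,G)\le I(\Theta;V|F)+H(b)+I(\Theta;J_{\mathcal W}|V,T)+I(\Theta;Y|V,T,J_{\mathcal W},G).$$
The first term is at most $\frac n2\log(1+\kappa\Lambda^4\tau)$. The second is at most $n\log|\mathcal P|$. The $J_k$ are independent given $(\Theta,V)$, so the third is at most $\sum_kI(\Theta;J_k|V,T)\le6n$, by (11) and (12). The fourth is the difference of the entropies in (14) and (15), in which $\mathrm EL(b)$ cancels. Adding the four bounds proves (10). ∎

## Appendix B: Proof of Lemma 1

Let $k(j|y)$ be the density of the kernel, and define
$$p(j|x)=\mathrm E\,k(j|sx+Z),\qquad q(j|v)=\mathrm E\,k\big(j\,|\,sv+\sqrt{1-\varepsilon}\,Z\big).$$
Since $q(\cdot|v)$ is a probability density,
$$I(X;J|V)\le\mathrm E\log\frac{p(J|X)}{q(J|V)}. \tag{16}$$
Fix $(x,j)$, and let $\nu$ be the law of $Z$ given $(X,J)=(x,j)$. Its density with respect to $\gamma_n$ is $\psi(z)=k(j|sx+z)/p(j|x)$. Therefore
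$$\frac{q(j|x+z'/\sqrt\tau)}{p(j|x)}=\mathrm E\,\psi\big(\sqrt\varepsilon\,z'+\sqrt{1-\varepsilon}\,Z\big).$$
The kernel $z\mapsto\mathcal N(\sqrt\varepsilon z,(1-\varepsilon)I)$ is reversible with respect to $\gamma_n$. Hence the right side equals $(d\tilde\nu/d\gamma_n)(z')$, where $\tilde\nu$ is the image of $\nu$ under this kernel.

As $Z'$ is independent of $(X,J)$, the conditional expectation of the logarithm in (16) is $D(\gamma_n\|\tilde\nu)$. The kernel preserves $\gamma_n$. Joint convexity of relative entropy, applied along an optimal coupling of $\gamma_n$ and $\nu$, and then (F2), give
$$D(\gamma_n\|\tilde\nu)\le\frac{\varepsilon}{2(1-\varepsilon)}W_2^2(\gamma_n,\nu)\le\frac\varepsilon{1-\varepsilon}D(\nu\|\gamma_n).$$
The average of $D(\nu\|\gamma_n)$ over $(X,J)$ is $I(Z;J|X)$. ∎

## Appendix C: Proof of Lemma 2

We begin with a version in which the side information is fixed in advance.

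**Lemma 3.** *In the setting of Lemma 2, let the pairs $(U_k,Q_k)$ be independent over $k$, and independent of $(G,Z)$ and of the $\xi_k$. Write $Q=(Q_k)_{k\in\mathcal W}$. There is a deterministic $b'\in\mathcal P^n$ such that*
$$L(b')\le h(Y|Q,G)+O(n\log\Lambda),\qquad\sum_kI(U_k;J_k(b')|Q_k)=O(\Lambda^3n).$$

*Proof.* We first find a profile that depends on the realizations of all the inputs, and then remove this dependence.

*Step 1: A random profile.* Let $U'$ be a conditionally independent copy of $U$ given $Q$, and let $\mathrm E'$ denote expectation over $U'$ alone. Put $\Delta_i=(U_{k,i}-U'_{k,i})_k$, and let $\varphi$ be the standard Gaussian density. Then
$$h(Y|Q,G)=-\mathrm E\log\mathrm E'\prod_i\varphi\Big(Z_i+\sum_kG_{k,i}\Delta_{k,i}\Big).$$
By Jensen's inequality, moving the expectation over $(G,Z)$ inside the logarithm gives a lower bound. This expectation factors over $i$. By (F1), the $i$th factor is at most
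$$\min\{1,\sqrt2f/\|\Delta_i\|\}\le2f(1+\|\Delta_i\|^2)^{-1/2}.$$
Since $1+\|\Delta_i\|^2\le1+4N\Gamma^2\le\Gamma^4$, some $\beta\in\mathcal P$ lies between $1+\|\Delta_i\|^2$ and twice that number. The $i$th factor is therefore at most
$$5f\sum_{\beta\in\mathcal P}\beta^{-1/2}\exp\Big(-\frac{\|\Delta_i\|^2}{2\beta}\Big).$$
For $b\in\mathcal P^n$, define
$$\rho_k(b)=-\log\mathrm E'\exp\big(-\tfrac12\|U_k-U'_k\|_b^2\big)\ge0,\qquad\Xi(b)=L(b)+\sum_k\rho_k(b).$$
Here $\rho_k(b)$ is a function of $(U_k,Q_k)$. Expanding the product over $i$, and using the independence of the $U_k'$ given $Q$, we get
$$h(Y|Q,G)\ge-\mathrm E\log\Big((5f)^n\sum_{b\in\mathcal P^n}e^{-\Xi(b)}\Big).$$
Let $\tilde b=\tilde b(U,Q)$ minimize $\Xi$, with a fixed rule for ties. It follows that
$$\mathrm EL(\tilde b)\le\mathrm E\,\Xi(\tilde b)\le h(Y|Q,G)+n\log(5f|\mathcal P|). \tag{17}$$
Comparison with the constant profile $\beta_{\max}$ also gives
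$$\sum_k\rho_k(\tilde b)\le\Xi(\tilde b)\le\tfrac52n\log\Gamma+\tfrac n2\le3\Lambda n. \tag{18}$$

*Step 2: A deterministic profile.* Let $b_i'$ be the least element of $\mathcal P$ for which
$$q_i:=\Pr\{\tilde b_i\le b'_i\}\ge1/\Lambda .$$
Then $\Pr\{\tilde b_i<b_i'\}<1/\Lambda$, so $\mathrm E\log\tilde b_i\ge(1-1/\Lambda)\log b'_i\ge\log b_i'-5$. Together with (17), this proves the first assertion.

*Step 3: Describing each input at level $b'$.* Let $t_0=\lceil2\Lambda^2\rceil$, and fix $k$. Given $(U_k,Q_k)$, draw independent pairs $(b^t,\tilde U^t)$, $t\le t_0$, as follows.

* The profile $b^t$ has the conditional law of $\tilde b$ given $(U_k,Q_k)$.
* The vector $\tilde U^t$ has density $u\mapsto\exp\big(\rho_k(b^t)-\frac12\|U_k-u\|^2_{b^t}\big)$ with respect to $P_{U_k|Q_k}$.

Using $P_{U_k|Q_k}$ as a reference law for $\tilde U^t$, we obtain
$$I(U_k;b^t,\tilde U^t|Q_k)+\tfrac12\mathrm E\|U_k-\tilde U^t\|_{b^t}^2\le\eta_k:=I(U_k;\tilde b|Q_k)+\mathrm E\rho_k(\tilde b). \tag{19}$$
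By independence, $\sum_kI(U_k,Q_k;\tilde b)\le H(\tilde b)\le n\log|\mathcal P|$. With (18), this gives $\sum_k\eta_k=O(\Lambda n)$.

Call time $i$ *missed* by $k$ if $b^t_i>b'_i$ for every $t\le t_0$. Let $\mathcal M_k$ be the set of such times, and put $q_{k,i}=\Pr\{\tilde b_i\le b_i'\,|\,U_k,Q_k\}$.

For fixed $i$, the variables $q_{k,i}-q_i$ are the projections of one centered indicator onto mutually orthogonal subspaces of $L^2$. Hence $\sum_k\operatorname{Var}(q_{k,i})\le q_i$. Chebyshev's inequality yields
$$\sum_k\Pr\{i\in\mathcal M_k\}=\sum_k\mathrm E(1-q_{k,i})^{t_0}\le\sum_k\Pr\{q_{k,i}<q_i/2\}+Ne^{-t_0/(2\Lambda)}\le4\Lambda+1. \tag{20}$$

Let $O_k$ consist of the $t_0$ pairs, which determine $\mathcal M_k$, together with the values $U_{k,i}$, $i\in\mathcal M_k$, rounded to integers. From $O_k$ form an estimate $\check U_k$ of $U_k$. At a missed time, use the rounded value. At any other time, use $\tilde U^t_i$ for the first $t$ with $b_i^t\le b'_i$. Then
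$$\|U_k-\check U_k\|_{b'}^2\le\sum_{t\le t_0}\|U_k-\tilde U^t\|_{b^t}^2+|\mathcal M_k|/4 .$$
The pairs are independent given $(U_k,Q_k)$, so their joint information about $U_k$ is at most the sum of their individual informations. By the Gaussian capacity bound and (19),
$$\begin{aligned}I(U_k;J_k(b')|Q_k)&\le I(U_k;O_k|Q_k)+\tfrac12\mathrm E\|U_k-\check U_k\|^2_{b'}\\&\le t_0\eta_k+\big(\log(2\Gamma+3)+1\big)\,\mathrm E|\mathcal M_k|.\end{aligned}$$
Summing over $k$ and using (20) gives $O(\Lambda^3n)$. ∎

We now prove Lemma 2. Choose $b\in\mathcal P^n$ to minimize
$$\Psi(b)=\sum_kI(U_k;J_k(b))+\Lambda^3L(b).$$
At the constant profile $\beta_{\max}$ we have $\Psi\le n/2+\frac52\Lambda^4n\le3\Lambda^4n$. This proves the first assertion.

Apply Lemma 3 with $Q_k=J_k(b)$, using fresh noise for $J_k(b')$. Let $b''$ be the coordinatewise minimum of $b$ and $b'$. A copy of $J_k(b'')$ is obtained by selecting each coordinate from either $J_k(b)$ or $J_k(b')$. Consequently,
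$$\sum_kI(U_k;J_k(b''))\le\sum_kI(U_k;J_k(b))+O(\Lambda^3n).$$
Since $\Psi(b)\le\Psi(b'')$, it follows that
$$L(b)\le L(b'')+O(n)\le L(b')+O(n)\le h(Y|J_{\mathcal W}(b),G)+O(n\log\Lambda).$$
This is the second assertion. ∎

## Appendix D: Proof of Theorem 2

The direct part of Theorem 1 uses the density of $G$ only through (6). That inequality holds for $G\equiv1$, because $(\sum_kw_k)^2\ge\sum_kw_k^2$. The lower bound follows, with $f=\kappa=1$.

For the upper bound, fix $\tau\ge1$ and abbreviate $\mathcal S,\mathcal W,A,B$, with all $\mu_k=1$. We first split $\mathcal W$ into two sets $\mathcal W_1,\mathcal W_2$ such that
$$\sum_{k\in\mathcal W_1}s_k^2\le A,\qquad\sum_{k\in\mathcal W_2}g_k^2\le1,\qquad\Big(\sum_{k\in\mathcal W_2}s_kg_k\Big)^2\le A. \tag{21}$$
If $\sum_{\mathcal W}g_k^2\le1$, take $\mathcal W_2=\mathcal W$. Otherwise, choose $\lambda$ so that $a_k=\min\{g_k,\lambda s_k\}$ satisfies $\sum_{\mathcal W}a_k^2=1$, and let $\mathcal W_1=\{k\in\mathcal W:a_k<g_k\}$. The last two bounds in (21) are then immediate. For the first, note that $\sqrt A\ge\sum_{\mathcal W}s_ka_k\ge1/\lambda$ and $\sum_{\mathcal W_1}s_k^2\le1/\lambda^2$.

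Let $V=X+Z'/\sqrt{\tau+A}$. By (21),
$$I(M;V,Y_{\mathcal W_1})\le\frac n2\log(1+\tau+2A).$$
For $k\in\mathcal W_2$, write $U_k=g_kX_k=\phi_k(Y_k)$ and $\varepsilon_k=s_k^2/(\tau+A)$. Define
$$m_k(x)=\mathrm E\,\phi_k(s_kx+Z_k),\qquad\tilde m_k(v)=\mathrm E\,\phi_k\big(s_kv+\sqrt{1-\varepsilon_k}\,Z_k\big).$$
Given $X$, the vector $\tilde m_k(V)$ is the conditional mean of $\phi_k(s_kX+\sqrt{\varepsilon_k}Z'+\sqrt{1-\varepsilon_k}Z_k)$ given $Z'$. This conditional mean multiplies each Hermite coefficient of degree $d$ by $\varepsilon_k^{d/2}$. Hence
$$\mathrm E\|m_k(X)-\tilde m_k(V)\|^2\le\varepsilon_kng_k^2 .$$

Subtracting a function of $(V,Y_{\mathcal W_1})$ from $Y$ leaves
$$Z+\sum_{k\in\mathcal S}U_k+\sum_{k\in\mathcal W_2}\big(U_k-m_k(X)\big)+\sum_{k\in\mathcal W_2}\big(m_k(X)-\tilde m_k(V)\big).$$
The summands of the third term are independent and centered given $X$. By (21), the four terms have $L^2$ norms at most $\sqrt n$, $\sqrt{nB}$, $\sqrt n$ and $\sqrt n$. Thus $I(M;Y|V,Y_{\mathcal W_1})\le\frac n2\log(16B)$, and
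$$C_0\le\frac12\log\big(32(\tau+A)B\big)\le\log(\tau B+A)+2 .$$
Minimizing over $\tau$ proves the upper bound.

Finally, if all $\mu_k\ge1/2$, then $C^\star\ge C_0^\star-\log2$. The last assertion of the theorem now follows from Theorem 1. ∎

## References

[1] B. Schein and R. Gallager, "The Gaussian parallel relay network," *Proc. IEEE ISIT*, 2000.

[2] A. S. Avestimehr, S. N. Diggavi and D. N. C. Tse, "Wireless network information flow: A deterministic approach," *IEEE Trans. Inf. Theory*, 2011.

[3] S. H. Lim, Y.-H. Kim, A. El Gamal and S.-Y. Chung, "Noisy network coding," *IEEE Trans. Inf. Theory*, 2011.

[4] B. Chern and A. Özgür, "Achieving the capacity of the $N$-relay Gaussian diamond network within $\log N$ bits," arXiv:1207.5660.

[5] A. Sengupta, I-H. Wang and C. Fragouli, "Optimizing quantize-map-and-forward relaying for Gaussian diamond networks," *Proc. IEEE ITW*, 2012.

[6] R. Kolte, A. Özgür and A. El Gamal, "Capacity approximations for Gaussian relay networks," arXiv:1407.3841.

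[7] M. Gastpar and M. Vetterli, "On the capacity of large Gaussian relay networks," *IEEE Trans. Inf. Theory*, 2005.

[8] U. Niesen and S. N. Diggavi, "The approximate capacity of the Gaussian $N$-relay diamond network," arXiv:1008.3813.

[9] J. Liu and A. Özgür, "Capacity upper bounds for the relay channel via reverse hypercontractivity," arXiv:1811.11303.

[10] A. El Gamal, A. Gohari and C. Nair, "A strengthened cutset upper bound on the capacity of the relay channel and applications," arXiv:2101.11139.

[11] D. Gündüz, Y. Liu and Y. Liu, "An improved upper bound on the capacity of the primitive diamond relay channel," arXiv:2610.12034.

[12] A. G. Davoodi and S. A. Jafar, "Aligned image sets under channel uncertainty: Settling conjectures on the collapse of degrees of freedom under finite precision CSIT," *IEEE Trans. Inf. Theory*, 2016.

[13] J. Wang and S. A. Jafar, "Sum-GDoF of symmetric multi-hop interference channel under finite precision CSIT using aligned-images sumset inequalities," arXiv:2103.07830.

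[14] M. Rudelson and R. Vershynin, "Small ball probabilities for linear images of high-dimensional distributions," *Int. Math. Res. Not.*, 2015. The bound (F1) is derived there from theorems of Rogozin and Ball.

[15] M. Talagrand, "Transportation cost for Gaussian and other product measures," *Geom. Funct. Anal.*, 1996.

[16] D. Guo, S. Shamai and S. Verdú, "Mutual information and minimum mean-square error in Gaussian channels," *IEEE Trans. Inf. Theory*, 2005.

[17] Y. Oohama, "The rate-distortion function for the quadratic Gaussian CEO problem," *IEEE Trans. Inf. Theory*, 1998.

[18] I. Estella Aguerri, A. Zaidi, G. Caire and S. Shamai, "On the capacity of cloud radio access networks with oblivious relaying," arXiv:1710.09275.

[19] A. Gohari and C. Nair, "Outer bounds for multiuser settings: The auxiliary receiver approach," *IEEE Trans. Inf. Theory*, 2022.

[20] Y. Bai, X. Wu and A. Özgür, "Information constrained optimal transport: From Talagrand, to Marton, to Cover," *Proc. IEEE ISIT*, 2020.

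[21] S. G. Bobkov, I. Gentil and M. Ledoux, "Hypercontractivity of Hamilton–Jacobi equations," *J. Math. Pures Appl.*, 2001.

[22] A. El Gamal and Y.-H. Kim, *Network Information Theory*, Cambridge University Press, 2011.
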